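# The coarsening exponent of the nonconserved α models: from the phase diffusion coefficient to rigorous bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In one dimension, the coarsening law of a nonlinear partial differential equation is often read off its periodic steady states through the relation $|D(L)|\simeq L^2/t$, where $D$ is the phase diffusion coefficient. This relation rests on dimensional analysis and numerical tests. Here we prove it, at the level of the exponent, for the models $\partial_tu=\partial_x^2u+u/(1+u^2)^\alpha$, $\alpha\ge1$, on the whole line and with bounded random initial data of finite correlation range. Let $\Lambda(t)$ be the length predicted by $D$, and let $L(t)$ be the true mean distance between zeros. We show that $L(t)\ge c\,\Lambda(t/\ln^2t)$ at all large times, with a higher power of the logarithm for $\alpha=1$. In the opposite direction, we show that $\int^\infty\Lambda\,dt/(tL)$ diverges. Hence $\liminf_{t\to\infty}\ln L/\ln t$ equals $1/2$ for $\alpha\le2$ and $\alpha/(3\alpha-2)$ for $\alpha>2$. No reduction to kink dynamics and no scaling hypothesis are used.

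## I. Introduction

We consider one-dimensional partial differential equations (PDEs) of the form
$$\partial_tu=\partial_x^2u+f(u),\tag{1}$$
with $f$ odd and $f'(0)=1$. The flat state has the linear spectrum $\omega(q)=1-q^2$. A random perturbation therefore develops into positive and negative domains, whose mean size $L(t)$ may then increase.

Politi and Misbah [1] related this process to the periodic steady states of the equation. The phase of a steady state of wavelength $\lambda$ diffuses with a coefficient $D(\lambda)$, and a negative $D$ signals instability. They proposed the coarsening law
$$|D(L)|\simeq L^2/t.\tag{2}$$
Nicoli, Misbah and Politi [2] turned (2) into a numerical method and compared it with direct integration. For the nonconserved $\alpha$ models defined below, (2) gives $L\approx t^n$, with $n=1/2$ for $\alpha\le2$ and $n=\alpha/(3\alpha-2)$ for $\alpha>2$. Politi and Torcini had found the same values by a different formal argument [3].

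Equation (2) does not follow from the multiscale expansion that defines $D$. That expansion describes a small perturbation of one periodic state, whereas a coarsening profile is disordered and undergoes infinitely many annihilations. Moreover, (2) cannot hold for all initial data, because the periodic states themselves never coarsen.

For this reason, most rigorous results are time-averaged *upper* bounds on $L$, following Kohn and Otto [4]. Lower bounds are known for mean-field models [5]. For the Ginzburg–Landau equation, Eckmann and Rougemont constructed initial data that coarsen forever [6]. For a lattice of domains with power-law interactions, Helmers, Niethammer and Velázquez proved an upper estimate and stressed the difficulty of the converse [7]. Coarsening laws derived from periodic states continue to be tested numerically [8]. We know of no proof of the exponents of the $\alpha$ models.

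In this paper we prove a lower bound with the predicted exponent, valid at every large time, and an integral upper bound with the same exponent. The idea is to follow the response of the solution to a uniform bias of the initial data. Near a periodic state, this response grows exponentially at a rate of order $|D|/\lambda^2$. For random data, however, its mean is bounded by a power of $t$. A pattern of short wavelength is thus unlikely to remain at rest for long. Moving costs dissipation, and only a limited amount is available at each scale.

Section II introduces the models and states the theorem. Section III develops the three ingredients just described, and Sec. IV derives the two bounds. The appendices contain the asymptotics of the steady states and some a priori estimates.

## II. From the steady states to the coarsening law

### A. The models

The nonconserved $\alpha$ models are Eq. (1) on the real line, with
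$$f(u)=\frac{u}{(1+u^2)^\alpha},\qquad\alpha\ge1.\tag{3}$$
Note that $f'\le1$ and that $f(u)/u$ decreases for $u>0$. We take
$$u(x,0)=\sum_{i\in\mathbb Z}\xi_i\,\chi(x-i-\zeta).\tag{4}$$
Here $\chi\ge0$ is smooth and compactly supported, with $\sum_i\chi(x-i)=1$. The $\xi_i$ are independent and have a common density that is even, bounded and compactly supported. The independent shift $\zeta$ is uniform on $[0,1]$, and makes the field stationary and ergodic. No smallness is assumed.

The solution is smooth and global. We denote by $\rho(t)$ the mean number of its zeros per unit length, and set $L(t)=1/\rho(t)$. The function $\rho$ is nonincreasing (Appendix B).

### B. The phase diffusion coefficient

Let $V(u)=\int_0^uf$. For any solution we define
$$P=\tfrac12u_x^2+V(u),\qquad\text{so that}\qquad P_x=u_xu_t.\tag{5}$$
The steady state $U_a$, with its maximum $a$ at $x=0$, has $P=V(a)$. Its absolute slope, wavelength and action are
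$$p_a(u)=\sqrt{2\,[V(a)-V(u)]_+},\qquad\lambda(a)=4\int_0^a\frac{du}{p_a},\qquad J(a)=4\int_0^ap_a\,du.\tag{6}$$
The phase diffusion coefficient is [1,2]
$$D=-\frac{\lambda^2f(a)}{J\,\lambda'(a)}.\tag{7}$$

We write $A\asymp B$ when $A/B$ is bounded above and below by positive constants, and introduce the scales
$$\ell(a)=a^\alpha,\qquad k(a)=a^{2-2\alpha},\qquad\tau(a)=J\ell/k.\tag{8}$$
Appendix A shows that, for large $a$,
$$\lambda\asymp\ell,\qquad\frac{\lambda^2}{|D|}\asymp\tau,\qquad J\asymp\begin{cases}a^{2-\alpha}&\alpha<2,\\ \ln a&\alpha=2,\\ 1&\alpha>2.\end{cases}\tag{9}$$
We will often use $\sqrt k=a/\ell$, $k\ell\le CJ$ and $\ell^2\le C\tau$. Up to constants, the solution of Eq. (2) is
$$\Lambda(t)=\begin{cases}t^{1/2}&1\le\alpha<2,\\ (t/\ln t)^{1/2}&\alpha=2,\\ t^{\alpha/(3\alpha-2)}&\alpha>2,\end{cases}\tag{10}$$
that is, $\Lambda(\tau(a))\asymp\ell(a)$.

### C. The coarsening law

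**Theorem.** *Let $u$ solve (1), (3), (4). Set $\nu=2$ if $\alpha>1$ and $\nu=8$ if $\alpha=1$. There is $c>0$ such that, for all large $t$,*
$$L(t)\ge c\,\Lambda\big(t/\ln^\nu t\big).\tag{11}$$
*Moreover,*
$$\int^\infty\frac{\Lambda(t)}{L(t)}\,\frac{dt}{t}=\infty.\tag{12}$$
*Consequently,*
$$\liminf_{t\to\infty}\frac{\ln L(t)}{\ln t}=\begin{cases}1/2&1\le\alpha\le2,\\ \alpha/(3\alpha-2)&\alpha>2.\end{cases}\tag{13}$$

Equation (13) follows from the other two. Indeed, (12) implies that, for each $\varepsilon>0$, there are arbitrarily large times at which $L\le\Lambda\ln^{1+\varepsilon}t$.

In the proofs, $T$ is large and $T\le t\le4T$. The constants $c,C$ may depend on $\alpha$, on the law of the data and on parameters already fixed, but not on $T$ or on the amplitude $a$. Appendix B gives
$$|u|\le M\asymp T^{1/(2\alpha)},\qquad P\le P_*:=V(M)+M^2/T.\tag{14}$$
Set $\Gamma=1$ if $\alpha>1$ and $\Gamma=\ln T$ if $\alpha=1$. Then, for $1\le b\le M$,
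$$P_*-V(b)\le C\Gamma k(b),\qquad u_x^2\le C\Gamma k(b)\ \text{ wherever }|u|\ge b.\tag{15}$$

## III. Implementation of the phase instability

The argument has three parts. (i) We bound the mean response to a uniform bias. (ii) We bound the dissipation available at a given scale. (iii) We show that the response grows if that dissipation is locally small.

### A. Response to a uniform bias

Let $\mathcal L=\partial_t-\partial_x^2-f'(u)$, and set
$$w_i=\partial u/\partial\xi_i,\qquad w=\sum_iw_i.$$
By the maximum principle, $w_i\ge0$. Also $\mathcal Lw=0$, $w(x,0)=1$ and $\mathcal Lu_x=0$.

The response to a bias is a familiar quantity in coarsening theory [9]. The averaging used below is the one behind Wegner's estimate for random operators [10].

**Lemma 1.** *We have $w\ge c|u_x|$ and $w\ge c/T$. For every $x$ and $\varepsilon>0$,*
$$\mathbb E\,w(x,t)\le CT^{3/2},\qquad\mathbb P\big(|u(x,t)|\le\varepsilon\big)\le CT^3\varepsilon.$$

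*Proof.* The first bound holds at $t=0$ and persists by comparison.

For $g(u)=(1+u^2)^{-\alpha}$, direct calculation gives
$$\mathcal L[g(u)]=-g^2-g''u_x^2\le-g^2+2\alpha u_x^2.$$
On the set $\{w<c'g\}$ we have $|u_x|\le Cc'g$. There $c'g(u)$ is a subsolution, if $c'$ is small. Hence $w\ge c'g(u)\ge c/T$.

Since $f'\le1$, comparison with the heat kernel gives $\sum_{|i-x|>20T}w_i\le e^{-T}$. With the other variables fixed, $u(x,t)$ is a nondecreasing function of $\xi_i$ with values in $[-M,M]$. The density of $\xi_i$ is bounded, so $\mathbb Ew_i\le CM$. Summation gives $\mathbb Ew\le CTM\le CT^{3/2}$.

Finally, $w\ge c/T$ implies that $w_i\ge c/T^2$ for one of the $O(T)$ indices with $|i-x|\le20T$. By monotonicity, the values of $\xi_i$ for which both $|u|\le\varepsilon$ and $w_i\ge c/T^2$ form a set of length at most $C\varepsilon T^2$. Summing over $i$ gives the last bound. ∎

### B. Dissipation at a given scale

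For $\alpha>2$, the usual energy is concentrated in the cores of the kinks. It is therefore too crude to control their slow motion. We use instead the family of Lyapunov functions of Zelenyak and Matano [11], choosing a member that ignores small scales.

**Lemma 2.** *For $0<b\le M$,*
$$\int_T^{4T}\mathbb E\big[u_t^2\,\mathbf 1_{P>V(b)}\big]dt\le2\,[P_*-V(b)].$$
*Moreover, $\int_T^{4T}\mathbb E\,u_t^2\,dt\le2P_*$.*

*Proof.* Let $h$ be smooth, with $0\le h\le1$ and $h=0$ below $V(b)$. Define
$$e(u,p)=\int_0^p(p-r)\,h\big(\tfrac12r^2+V(u)\big)\,dr-\int_0^{V(u)}h.$$
Then $e_{pp}=h$ and $e_u-pe_{pu}=-fh$, where $h$ is evaluated at $p^2/2+V(u)$. Along a solution,
$$\partial_te(u,u_x)=\partial_x(e_pu_t)-h(P)\,u_t^2.\tag{16}$$

At $p=u_x$, the first term of $e$ lies between $0$ and $\frac12[|u_x|-p_b(u)]_+^2$, which is at most $P_*-V(b)$. The second integral also lies in $[0,P_*-V(b)]$. Thus $|e|\le P_*-V(b)$.

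The flux in (16) has zero mean derivative, by stationarity. We integrate in time and let $h$ increase to the indicator of $(V(b),\infty)$. The choice $h\equiv1$ gives the second claim. ∎

### C. Growth of the response near a steady state

The next lemma is the central step. We abbreviate $\ell=\ell(a)$, and similarly for $k,J,\tau$.

**Lemma 3.** *There are constants $R,\theta,\epsilon,K,a_1>0$ such that the following holds with probability one. Let $a_1\le a\le M$ and $T\le t_0\le2T$. Set*
$$b=\theta a,\qquad I=[-R\ell,R\ell],\qquad\Delta=K\tau\,\Gamma^{1/2}\ln T,\qquad d(t)=\int_Iu_t^2\,\mathbf 1_{P>V(b)}\,dx.$$
*Suppose that $\Delta\le T$, and that $P(x_0,t_0)=V(A)$ for some $x_0\in[0,\ell]$ and $A\in[a/2,a]$. If*
$$d(t_0)\le\frac{\epsilon k^2}{\Gamma J},\qquad\int_{t_0}^{t_0+\Delta}d(t)\,dt\le\frac{\epsilon J\ell^2}{\Gamma^3\Delta},\tag{17}$$
*then $\int_Iw(x,t_0+\Delta)\,dx\ge T^4$.*

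*Proof.* We first fix the constants, using the scaling limit of Appendix A. Take $R\ell\ge\ell+2\lambda(a)$. Put
$$A_-=(1-\mu)A,\qquad A_+=(1+2\mu)A,\qquad s=\lambda(A)/4,\qquad s_\pm=\lambda(A_\pm)/4.$$
Choose $\mu$ small enough that the central interval where $U_A\ge A/8$ lies in $[-s_-,s_-]$, and that $|U_{A_\pm}-U_A|\le A/16$ on it. For large $a$, we then have:

- $s-s_-\asymp\ell$, $s_+<2s$ and $s_++s_->2s$;
- $U_A-U_{A_-}\ge ca$ on $[-s_-,s_-]$;
- $U_{A_+}-U_A\ge ca$ on $[-s_+,s_+]$.

Next choose $\theta\le1/8$ so that $U_A\ge2b$ for $|x|\le(s+s_-)/2$. Choose $\delta\le\theta/2$ so that $\delta a$ is smaller than the two gaps above. Finally, take $\epsilon$ small and $K,a_1$ large.

*Step 1: the profile at time $t_0$.* At any time, and on any subinterval of $I$ where $P>V(b)$,
$$\int u_x^2\,dx\le C\Gamma J.\tag{18}$$
Indeed, $u_x^2\le p_b(u)^2+C\Gamma k$. The band $|u|<b$ is crossed monotonically, with $|u_x|>p_b(u)$, so each crossing contributes at most $J(b)/2$ to $\int p_b(u)^2dx$. By (15), a complete crossing takes a distance at least $c\ell/\sqrt\Gamma$. There are thus at most $C\sqrt\Gamma$ crossings, which proves (18).

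Now move away from $x_0$ at time $t_0$. Equations (5), (17) and (18) give
$$|P-V(A)|\le C\sqrt\epsilon\,k$$
as long as $P>V(b)$. Since $V(A)-V(b)\ge ck$, this holds on all of $I$. Consequently, $\int_I|u_t|\,dx\le C\sqrt\epsilon\,a/\ell$.

Let $U$ be the translate of $U_A$ with the same value and slope as $u$ at $x_0$. We compare the two functions in two overlapping regions.

- Where $|u|\le3A/4$, we have $|u_x|=[1+O(\sqrt\epsilon)]\,p_A(u)$. Hence $u$ needs the same distance as $U$ to go from one level to another, up to $O(\sqrt\epsilon\,\ell)$.
- Where $|u|\ge A/2$, we have $|f'|\le C\ell^{-2}$. Gronwall's lemma, applied to $u_{xx}+f(u)=u_t$, shows that $u$ and $u_x$ follow a translate of $U_A$ up to $O(\sqrt\epsilon\,a)$ and $O(\sqrt\epsilon\,a/\ell)$.

The interval $I$ contains boundedly many half periods, and the rescaled steady states are equicontinuous. For small $\epsilon$, therefore,
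$$|u(x,t_0)-U(x)|\le\delta a\quad\text{on }I.\tag{19}$$
Let $x_1<x_2<x_3<x_4$ be consecutive extrema of $U$, with $x_1$ a maximum and $[x_1-2s,x_4+2s]\subset I$.

*Step 2: the four domains persist.* We claim that, throughout $[t_0,t_0+\Delta]$,
$$(-1)^{m+1}u(x,t)\ge U_{A_-}(x-x_m)\quad\text{for }|x-x_m|\le s_-,\quad m=1,\dots,4.\tag{20}$$
By symmetry it suffices to treat $m=3$. The inequality holds at $t_0$, and it persists by comparison until $u$ first vanishes at an endpoint. Suppose this happens at time $t_2$, say at $x_3+s_-$.

For $t\le t_2$, let $r(t)$ be the first zero to the right of $x_3$, and define
$$Y(t)=\int_{x_3}^{r(t)}G(u)\,dx,\qquad G(u)=\int_0^up_b.$$
By Appendix B, $r$ is finite, left continuous and piecewise smooth, and it can only jump upwards. The same is true of the continuity and jumps of $Y$. Since $G(u)=G(b)=J(b)/4$ for $u\ge b$,
$$Y(t_0)\ge Y_0:=G(b)\,\frac{s+s_-}{2},\qquad Y(t_2)\le G(b)\,s_-.$$
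Thus $Y$ must fall by at least $cJ\ell$ below $Y_0$.

Between jumps, $\dot Y=\int_{x_3}^rp_b(u)\,u_t\,dx$. We use $p_b'=-f/p_b$ and $u(x_3,t)>b$, and integrate by parts:
$$\begin{aligned}\dot Y&=-p_b(0)|u_x(r)|+\int_{u<b}\frac{f}{p_b}\,(u_x^2+p_b^2)\,dx\\&\ge-p_b(0)|u_x(r)|+2V(b)\ \ge\ V(b)-P(r)\ \ge\ -C\Gamma k.\end{aligned}\tag{21}$$
The first inequality uses $u_x^2+p_b^2\ge2p_b|u_x|$, and the second uses $2V(b)=p_b(0)^2$. The square-root singularity at $u=b$ is handled by replacing $p_b$ with $(p_b-\varepsilon)_+$ and letting $\varepsilon\to0$.

Consider a time at which $Y\le Y_0$, and let $x_e=\min(r,x_3+2s)$. There are two cases.

- Suppose $P\le V(b)$ somewhere in $[x_3,x_e]$. We integrate (5) from $x_3$, where $P\ge V(A/2)$, to the first such point. With (18), this gives $k\le C\sqrt{\Gamma Jd}$, which we insert into (21).
- Suppose $P>V(b)$ on $[x_3,x_e]$. Once $u$ falls below $b$, it reaches zero within a distance $\lambda(b)/4<s$. If $r\ge x_3+2s$, we would have $Y>G(b)s>Y_0$. Hence $r=x_e$, and Cauchy–Schwarz gives $|\dot Y|\le\sqrt{G(b)\,d}$.

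In both cases,
$$\dot Y\ge-C\Gamma^{3/2}\sqrt{J\,d(t)}.\tag{22}$$
By (17), $Y$ can fall below $Y_0$ by at most $C\sqrt\epsilon\,J\ell$. This is a contradiction for small $\epsilon$, and (20) follows.

For $m=2,3$, the points $x_m\pm s_+$ lie in the neighboring intervals of (20), where $u$ has the opposite sign. Comparison then gives
$$(-1)^{m+1}u\le U_{A_+}(x-x_m)\quad\text{for }|x-x_m|\le s_+.$$
Let $B_m\subset B_m'$ be the intervals around $x_m$ on which $|U|\ge A/4$ and $|U|\ge A/8$, respectively. We have shown that $|u-U|\le A/16$ on $B_2'\cup B_3'$ throughout the time window.

*Step 3: the flanks remain steep.* Put $q=p_{A/2}$. We claim that, for $m=1,2,3$,
$$(-1)^mu_x>q(u)\quad\text{wherever }x_m\le x\le x_{m+1}\text{ and }|u|\le A/2.\tag{23}$$
At $t_0$ this follows from Step 1. Hence, for every translate $\tilde U$ of $U_{A/2}$, the difference $u-\tilde U$ has exactly one zero in $[x_m,x_{m+1}]$ at $t_0$.

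By (20), this difference keeps opposite signs at the two endpoints. Sturm's theorem (Appendix B) implies that its zero remains unique and simple. Choosing $\tilde U$ through the given point, with slope $(-1)^mq$, proves (23).

*Step 4: the response grows.* Let $B$ be the smallest interval containing $B_2'$ and $B_3'$. Let $B_0$ be the interval between $B_2$ and $B_3$. By (23),

- on $B_0$, we have $|u|\le5A/16$ and $u_x>q(u)$;
- on the two outer pieces of $B\setminus(B_2\cup B_0\cup B_3)$, we have $u_x<0$.

Define
$$y(t)=\inf\{w/u_x:\ x\in B,\ u_x>0\}.$$
Lemma 1 gives $y(t_0)\ge c$. Fix a time $t'$ in the window, write $y=y(t')$, and set $z=w-yu_x$. Then $\mathcal Lz=0$, and $z>0$ at the ends of $B$. Hence $z\ge0$ in $B$ from time $t'$ on. In particular, $y(t)$ is nondecreasing.

On each of $B_2$ and $B_3$, the function $u$ has a drop of at least $A/2$. Since $z\ge y\max(-u_x,0)$, we have $\int_{B_m}z\,dx\ge yA/2$ at all these times. On $B_m'$, we have $|f'(u)|\le C\ell^{-2}$, and $B_m$ is at distance at least $c\ell$ from the ends of $B_m'$. The Dirichlet heat kernel of $B_m'$, applied for a time $\ell^2$, gives
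$$z\ge c\,y\sqrt k\ge c\,y\,\Gamma^{-1/2}|u_x|\quad\text{on }B_2\cup B_3,\quad\text{for }t\ge t_1:=t'+\ell^2.\tag{24}$$

It remains to carry this gain across the kink in $B_0$. Define
$$\eta(u)=\int_0^u\frac{dv}{q(v)^3}\int_0^vq,\qquad\Phi=q\eta,\qquad\tau_*=\eta(5A/16).$$
Then $\tau_*\le CJak^{-3/2}=C\tau$. This is where the time scale $\lambda^2/|D|$ enters.

Using $f=-qq'$, we find
$$\Phi'f-f'\Phi-q^2\Phi''=-(q^3\eta')'=-q.$$
If $\Phi$ is convex on $[0,u]$, then $\Phi'(u)\ge\Phi(u)/u$. Since $f'\le f/u$, this gives $\Phi'f-f'\Phi\ge0$, and hence $\Phi''(u)\ge1/q$. By continuation from $u=0$, and by evenness, $\Phi''\ge1/q$ for $|u|\le5A/16$. Therefore, on $B_0$,
$$\mathcal L[\Phi(u)]=-q-(u_x^2-q^2)\,\Phi''\le-u_x^2/q\le-u_x,\qquad0\le\Phi(u)\le\tau_*u_x.$$

It follows that
$$\tilde z=\Phi(u)+(t-t_1-\tau_*)\,u_x$$
is a subsolution on $B_0$. It is nonpositive at $t_1$, and at most $2\tau_*u_x$ until $t_1+2\tau_*$. By (24) and comparison, $z\ge c\,y\,\Gamma^{-1/2}\tilde z/\tau_*$ on $B_0$. At time $t_1+2\tau_*$ we have $\tilde z\ge\tau_*u_x$. Together with (24), this shows that
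$$y(t'+C\tau)\ge\big(1+c\,\Gamma^{-1/2}\big)\,y(t').$$
Iteration gives $y(t_0+\Delta)\ge cT^{cK}$. Finally, $\int_Bw\ge y\int_B\max(u_x,0)\ge yA$, and we take $K$ large. ∎

Amplitudes below the fixed value $a_1$, including the flat state, need only a simpler argument.

**Lemma 4.** *There are $R,\epsilon,K>0$ with the following property. Set $I=[-R,R]$, $\Delta=K\ln T$ and $d(t)=\int_Iu_t^2\,dx$. Suppose that $P(x_0,t_0)\le V(a_1)$ for some $x_0\in[0,\ell(a_1)]$ and $t_0\in[T,2T]$. If $d(t_0)\le\epsilon$ and $\int_{t_0}^{t_0+\Delta}d\,dt\le\epsilon/\Delta$, then $\int_Iw(x,t_0+\Delta)\,dx\ge T^4$.*

*Proof.* Let $U$ be the steady state with the same value and slope as $u$ at $(x_0,t_0)$. Gronwall's lemma in $x$, followed by Cauchy–Schwarz in $t$, gives $\|u-U\|_{L^2(I)}\le C\sqrt\epsilon$ throughout the window.

For large $R$, the top Dirichlet eigenvalue of $\partial_x^2+f'(U)$ on $I$ is positive. This is explicit for $U=0$. Otherwise, $U'$ is a null solution with two zeros inside $I$. The possible states $U$ form a compact family. The eigenvalue is therefore at least some $\omega_0>0$, and the normalized eigenfunction $\psi$ is uniformly bounded.

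Integrating by parts and completing the square, we obtain
$$\frac{d}{dt}\int_I\psi^2\ln w\,dx\ge\int_I\big[f'(u)\psi^2-\psi_x^2\big]dx\ge\omega_0-C\sqrt\epsilon.$$
The claim follows from $w\ge c/T$ and Jensen's inequality, for small $\epsilon$ and large $K$. ∎

## IV. Results

### A. Lower bound on the domain size

We consider the amplitudes $a=2^ma_1$, $m\ge0$. Let $a_T$ be the largest of them such that
$$\tau(a_T)\le T/(\Gamma^5\ln^2T).$$
For $a\le a_T$ and large $T$, the conditions $a\le M$ and $\Delta\le T$ hold.

Let $E(a,t)$ be the event that $P(x,t)\le V(a)$ for some $x\in[0,\ell(a)]$. A bar will denote the average over $t\in[T,2T]$. We claim that
$$\overline{\mathbb P(E(a,t))}\le C\,\Gamma^5\ln^2T\;\frac{\tau(a)}{T},\qquad a_1\le a\le a_T.\tag{25}$$

By Lemma 1 and Markov's inequality, the conclusion of Lemma 3 or Lemma 4 has probability at most $C/T^2$. For $a=a_1$, Lemma 2 shows that the dissipation conditions of Lemma 4 fail with averaged probability at most $C\Gamma\ln^2T/T$. This proves (25) in that case.

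Now let $a>a_1$. If $E(a,t)$ occurs, then by continuity either $P$ takes a value in $[V(a/2),V(a)]$ on $[0,\ell(a)]$, or $E(a/2,t)$ occurs. In the first case we use Lemma 3. Lemma 2 gives $\int_T^{4T}\mathbb E\,d\,dt\le C\Gamma k\ell$. The two conditions (17) therefore fail with averaged probabilities at most
$$\frac{C\Gamma^2\tau}{T}\qquad\text{and}\qquad\frac{C\Gamma^4\Delta^2}{\tau T}=\frac{C\Gamma^5\tau\ln^2T}{T}.$$
We sum these bounds over the amplitudes up to $a$. Since $\tau$ grows geometrically, (25) follows.

We now count the zeros. Call a zero $X$ *regular at scale $a$* if $P>V(a)$ on $[X-\ell(a),X+\ell(a)]$. On either side of such a zero, $u$ is monotone until it reaches $\pm a$ or the interval ends. By (15), there is no other zero within a distance $c\ell(a)/\sqrt\Gamma$. The zeros fall into three classes.

1. Those regular at scale $a_T$ have density at most $C\sqrt\Gamma/\ell(a_T)$.
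2. Those regular at scale $a<a_T$, but not at scale $2a$, lie within $\ell(2a)$ of a point where $P\le V(2a)$. Their density is at most $C\sqrt\Gamma\,\mathbb P(E(2a,t))/\ell(a)$.
3. Those not regular at scale $a_1$ lie within $\ell(a_1)$ of a point where $P\le V(a_1)$. By Eq. (B1), their density is at most $CT^{1/4}\,\mathbb P(E(a_1,t))+C/T$.

We average in time and insert (25). The ratio $\tau(a)/\ell(a)$ grows geometrically, so the second class contributes at most $C\sqrt\Gamma/\ell(a_T)$. The third is $o(T^{-1/2})$, and is negligible because $\ell(a_T)\le C\sqrt T$. Since $\rho$ is nonincreasing,
$$\rho(2T)\le\bar\rho\le\frac{C\sqrt\Gamma}{\ell(a_T)},\qquad\ell(a_T)\asymp\Lambda\Big(\frac{T}{\Gamma^5\ln^2T}\Big).$$
This proves (11). For $\alpha=1$, the factor $\sqrt\Gamma$ raises the power of the logarithm from seven to eight.

### B. Upper bound on the domain size

We first show that a domain much larger than $\Lambda(T)$ survives for a time of order $T$.

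**Lemma 5.** *There is $K'$ such that the following holds for large $T$ and $t_0\in[T,2T]$. If $u(x,t_0)\ge a_1$ for $|x|\le K'\Lambda(T)$, then $u(0,t)>0$ for $t_0\le t\le4T$.*

*Proof.* Suppose that $u\ge a$ on $[-R,R]$ at time $t_1$, with $a_1\le a\le M$. We claim that
$$u(x,t)\ge a\quad\text{for }|x|\le R-\frac{\lambda(a)}4-v\,(t-t_1),\qquad v=\frac{4\,[P_*-V(a)]}{J(a)}.\tag{26}$$

Set $\Psi(s)=a$ for $s\ge0$. Continue $\Psi$ to the left as the increasing solution of
$$\tfrac12\Psi'^2+V(\Psi)=V(a)+v\int_{\max(\Psi,0)}^ap_a.$$
For $\Psi\le0$ the right-hand side equals $P_*>V(M)$. Thus $\Psi$ reaches a value below $-M$, where we stop it.

For $\Psi\ge0$ we have $\Psi'\ge p_a(\Psi)$. It follows that $\Psi''+f(\Psi)\ge-v\Psi'$ throughout, and that $\Psi(-\lambda(a)/4)\le0$. Hence
$$\Psi\big(R-\lambda(a)/4-v(t-t_1)-|x|\big)$$
is a subsolution as long as its plateau exists. At $t_1$ it lies below $u$ on $[-R,R]$. It also lies below $u$ outside that interval, because there it starts from a nonpositive value and descends with the largest slope allowed by (14). At its endpoints it is below $-M$. Comparison proves (26).

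Next we double the amplitude. Let $m(t)$ solve $\dot m=f(m)$, growing from $a$ to $3a$ in a time of order $\ell^2$. Since $f$ decreases on $[a_1,\infty)$, the function $(m-u)_+$ is a subsolution of the heat equation in the region (26). It vanishes initially and is at most $2a$ on the sides. At the end of this stage, $u\ge2a$ on an interval whose half-length has decreased by at most $C(\ell+v\ell^2)$.

We repeat this from $a_1$ up to the last amplitude $a_*$ with $\tau(a_*)\le\varepsilon T$. For small fixed $\varepsilon$, we have $a_*\le M$ and the total time is at most $T$. Also, $\ell(a_*)\asymp\Lambda(T)$.

For $\alpha>1$, we have $v\le Ck/J$. For $\alpha=1$, there is an extra factor $1+\ln(a_*/a)$, since $a_*\asymp M$. In both cases the losses sum to at most $C\ell(a_*)$. A final use of (26), up to time $4T$, loses at most
$$C\ell(a_*)+CT\ell(a_*)/\tau(a_*)\le C\Lambda(T).$$
This proves the lemma. ∎

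Suppose now that the integral (12) converges. By the monotonicity of $\rho$,
$$\sum_m\rho(2^m)\,\Lambda(2^m)<\infty.$$
By (25), we can choose times $t_m\in[2^m,2^{m+1}]$ with $\mathbb P(E(a_1,t_m))\le Cm^72^{-m}$.

Consider the event that, at time $t_m$, the interval $|x|\le K'\Lambda(2^m)+\lambda(a_1)$ contains a zero or a point with $P\le V(a_1)$. Its probability is at most
$$C\Lambda(2^m)\,\big[\rho(2^m)+m^72^{-m}\big],$$
which is summable. Almost surely, therefore, this event occurs for only finitely many $m$.

When it does not occur, $u(\cdot,t_m)$ has one sign and satisfies $|u|\ge a_1$ for $|x|\le K'\Lambda(2^m)$. Indeed, a point with $|u|<a_1$ would have a zero within a distance $\lambda(a_1)/4$. Lemma 5, applied to $u$ or to $-u$, shows that the sign of $u(0,t)$ is then constant on $[t_m,t_{m+1}]$.

Thus $\sigma(x)=\lim_{t\to\infty}\operatorname{sgn}u(x,t)=\pm1$ exists almost surely at $x=0$, and by stationarity at each fixed $x$. The zero-free intervals exhaust the line, so $\sigma(x)=\sigma(0)$. By ergodicity, $\sigma$ is deterministic. But reversing the signs of all the $\xi_i$ preserves their law and reverses $\sigma$. This contradiction proves (12) and completes the proof of the theorem. ∎

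## V. Conclusions

For the nonconserved $\alpha$ models with short-range random initial data, the periodic steady states determine the coarsening exponent in the sense of Eq. (13). The lower bound holds for the full PDE, at every large time, and includes all annihilations. It establishes the crossover at $\alpha=2$ and the continuously varying exponent beyond it.

The proof also gives a meaning to Eq. (2) for a disordered profile. A nearly steady pattern of wavelength $\lambda$ is unlikely to last longer than $\lambda^2/|D(\lambda)|$, up to logarithms. Conversely, a domain much larger than $\Lambda(t)$ cannot disappear in a time of order $t$.

There are three limitations. First, the upper bound (12) is an integral statement. It shows that any power law obeyed by $L$ has the predicted exponent, but it does not show that $\ln L/\ln t$ converges. Second, we do not expect the logarithms in (11) to be optimal, and the theorem does not resolve the logarithmic correction at $\alpha=2$. Third, we have used the maximum principle throughout, so the conserved equations of Ref. [2] are not covered.

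## Appendix A: Steady states of large amplitude

From Eq. (6),
$$\frac{p_a(as)^2}{k(a)}=2\int_s^1\frac{r\,dr}{(a^{-2}+r^2)^\alpha}\ \nearrow\ 2\int_s^1r^{1-2\alpha}\,dr\qquad(a\to\infty).$$
The reciprocal square root is integrable on $(0,1)$. By dominated convergence, $\lambda/\ell$ has a positive limit.

For the same reason, $a^{-1}U_a(\ell x)$ converges locally uniformly to a continuous periodic function $\bar U$, strictly monotone between consecutive extrema. More generally, for fixed $\gamma>0$,
$$a^{-1}U_{\gamma a}(\ell x)\to\gamma\,\bar U(x/\gamma^\alpha).$$
This gives the equicontinuity and the orderings used in Lemma 3. The inequality $s_++s_->2s$ follows from $(1+2\mu)^\alpha+(1-\mu)^\alpha>2$.

Next, write
$$\lambda=4\int_0^1\Big[2\int_s^1\frac{r\,dr}{(1+a^2r^2)^\alpha}\Big]^{-1/2}ds.$$
The derivative of the logarithm of the integrand with respect to $\ln a$ lies between $\alpha a^2s^2/(1+a^2s^2)$ and $\alpha$. Hence $a\lambda'/\lambda\to\alpha$, and Eq. (7) gives $\lambda^2/|D|\asymp Ja^{3\alpha-2}=\tau$.

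For $\alpha>1$, we have $p_a(u)\asymp(1+u)^{1-\alpha}$ on $[0,a/2]$, and $p_a$ decreases on $[0,a]$. For $\alpha=1$, we have $p_a(u)^2=\ln[(1+a^2)/(1+u^2)]$. Integration gives the three forms of $J$ in Eq. (9).

## Appendix B: A priori bounds and zeros

**Amplitude and slope.** Comparison with $\dot m=f(m)$ gives $|u|\le M\asymp T^{1/(2\alpha)}$ up to time $4T$.

The bound on $P$ is a time-dependent variant of Modica's estimate [12]. Set
$$Q=P-V(M)-\frac{2M^2-u^2}{2t},\qquad g=f(u)+\frac ut.$$
Then $Q_x=u_x(u_{xx}+g)$, and
$$Q_t-Q_{xx}=fg-u_{xx}^2-\frac{u_x^2}{t}+\frac{2M^2-u^2}{2t^2}.$$
Where $Q>0$, we have $u_x^2>(2M^2-u^2)/t$. Since $fg\le g^2$, on that set
$$Q_t-Q_{xx}\le\frac{g-u_{xx}}{u_x}\,Q_x,$$
and the coefficient is bounded away from $t=0$. As $Q<0$ for small $t$, the maximum principle gives $Q\le0$. Thus $P\le V(M)+M^2/t$, which proves (14).

All derivatives of $f$ are bounded. Standard parabolic estimates then bound each spatial derivative of $u$, for $T\le t\le4T$, by a power of $\ln T$.

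**Sturm's theorem.** We use the following result of Angenent [13]. Let $v$ solve $v_t=v_{xx}+\beta(x,t)v$, with $\beta$ bounded, on a rectangle on whose lateral sides $v$ does not vanish. After the initial time, the number of zeros of $v(\cdot,t)$ is finite and nonincreasing. It drops whenever there is a multiple zero. The zeros form continuous curves, and at a multiple zero several curves arrive from earlier times while at most one leaves.

Choose $\xi_*>0$ with $\mathbb P(\xi_i\ge\xi_*)>0$. Since $f'\le1$, the heat kernel bounds the influence of distant data. A sufficiently long run of indices with $\xi_i\ge\xi_*$ therefore keeps $u$ positive at its center up to time $4T$. Such runs, and their negative counterparts, occur almost surely with positive density.

We apply Sturm's theorem between these centers. It gives the properties of $r(t)$ used in Lemma 3. With the ergodic theorem, it also shows that $\rho$ is nonincreasing. This monotonicity is known in a more general setting [14].

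**Clusters of zeros.** Let $N$ be the number of zeros of $u(\cdot,t)$ in $[0,1)$. For any event $F$,
$$\mathbb E[N\,\mathbf 1_F]\le CT^{1/4}\,\mathbb P(F)+C/T.\tag{B1}$$

To prove this, call an interval *crowded* if it contains at least 21 zeros. On a crowded interval of length $r$, polynomial interpolation gives
$$|u|\le r^{21}\|\partial_x^{21}u\|_\infty\le CTr^{21}.$$
By Lemma 1, a given interval is crowded with probability at most $CT^4r^{21}$.

Divide $[0,1)$ into dyadic intervals of length $r_0\asymp T^{-1/4}$, and bisect every crowded interval until none remains. If $N'$ is the number of bisections, then $N\le20\,(r_0^{-1}+N')$. Moreover,
$$\mathbb EN'\le CT^4\sum_{i\ge0}(2^{-i}r_0)^{20}\le C/T,$$
which proves (B1).
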